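\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title[Best weak type constants]
{Best Weak Type Constants for the Hilbert Transform in Finite Maximal
Subdiagonal Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H^\infty$ be a finite maximal subdiagonal algebra of a von Neumann algebra
$\M$ with trace $\tau$. We prove that the associated Hilbert transform maps
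$L^1(\M,\tau)$ into $L^{1,\infty}(\M,\tau)$ with norm at most $\pi/2$, and that
this value is attained. The best non-commutative constant is thus strictly
larger than the classical constant of Davis. On positive operators the best
constant is $4/\pi$. We also find the best constant in Kolmogorov's inequality
from $L^1$ into $L^p$, $0<p<1$, and we show that the Riesz projection is of
weak type $(p,p)$ with constant one for $1\le p\le2$.
\end{abstract}

\maketitle

\section{Introduction}

Conjugation of functions on the circle $\TT$ is bounded on $L^p$ for
$1<p<\infty$ and is of weak type $(1,1)$. For real functions the best constant
is known in both statements. Pichorides \cite{PI} showed that the norm on $L^p$
is $\cot(\pi/2p^*)$, where $p^*=\max\{p,p/(p-1)\}$, and Davis \cite{DA1} showed
that the weak type constant is
$$
K_D=\frac{1+3^{-2}+5^{-2}+\cdots}{1-3^{-2}+5^{-2}-\cdots}\approx1.347 .
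$$

Arveson's subdiagonal algebras \cite{AV} give a common setting for analytic
functions and triangular matrices. Randrianantoanina \cite{RA} extended both
classical theorems to the Hilbert transform $u\mapsto\tilde u$ of a finite
maximal subdiagonal algebra; see also \cite{MW}, and \cite{DDPS} for triangular
truncations. For $u\ge0$ he obtained $\|u+i\tilde u\|_{1,\infty}\le4\|u\|_1$.
For general $u$ he obtained $\|\tilde u\|_{1,\infty}\le10C^3\|u\|_1$, where $C$
is the constant in the quasi-triangle inequality of $L^{1,\infty}$. The best
constants for $1<p<\infty$ were studied recently by Long \cite{LO}. He proved
that the value of Pichorides persists for Schatten classes, and that the Riesz
projection of any finite maximal subdiagonal algebra has norm at most
$1/\sin(\pi/p)$, again the scalar value. To our knowledge the best constants at
$p=1$ have not been determined, even for matrices.

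The purpose of this paper is to determine them. Our main result, Theorem~1, is
that
$$
\|\tilde u\|_{1,\infty}\le\frac\pi2\,\|u\|_1\qquad\text{for every }u\in L^1(\M,\tau),
$$
with equality for a self-adjoint $2\times2$ matrix of functions. So, in contrast
with the results of \cite{LO}, the scalar constant does not survive. We then
show that the constant $4$ for positive operators can be replaced by $4/\pi$
(Theorem~2), that Kolmogorov's inequality from $L^1$ into $L^p$, $0<p<1$, holds
with its classical constant (Theorem~3), and that the Riesz projection has weak
type $(p,p)$ constant one for $1\le p\le2$ (Theorem~4). Each constant is the
best one valid for all finite maximal subdiagonal algebras. A particular algebra
may of course allow a smaller one.

The proofs rest on the Fuglede--Kadison determinant. Comparing the determinants
of $A+iB$ and $|A|+iB$, and then applying function theory in a half-plane, is
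a classical method for Volterra operators; see \cite[Chapter IV]{GK} and
\cite{MS}. Lower bounds for $\Delta(I+\zeta T)$ also serve as a substitute for
analyticity in \cite{LO}. The main new ingredient is Lemma~3, which bounds the
trace of a spectral projection of $B$ by the \emph{argument} of a determinant.
The number $\pi/2$ already occurs in Tomaszewski's sharp weak type estimate
\cite{TO} for the modulus of a scalar analytic function. Lemma~1 explains this:
it turns the modulus of an analytic function into the modulus of the conjugate
of a $2\times2$ matrix.

For non-commutative integration we follow \cite{FK}, and for determinants
\cite{FUK} and \cite{AV}.

\section{Definitions and preliminary results}

Let $\M$ be a von Neumann algebra with identity $I$ and a faithful normal
tracial state $\tau$. For a $\tau$-measurable operator $x$ we write
$$
\lambda_s(x)=\tau\big(\chi_{(s,\infty)}(|x|)\big),\qquad
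\|x\|_{p,\infty}=\sup_{s>0}s\,\lambda_s(x)^{1/p}.
$$
We call $x$ and $y$ \emph{equidistributed} if $\lambda_s(x)=\lambda_s(y)$ for
all $s>0$; this is the case for $x$ and $x^*$. Since
$\lambda_{s+\eta}(x)\le\lambda_s(x_n)+\lambda_\eta(x-x_n)$ and $\lambda_s$ is
right continuous in $s$,
\begin{equation}\label{lsc}
\lambda_s(x)\le\liminf_n\lambda_s(x_n)\quad\text{whenever $x_n\to x$ in measure.}
\end{equation}

\begin{definition}
A weak$^*$-closed unital subalgebra $H^\infty$ of $\M$ is a \emph{finite maximal
subdiagonal algebra} if $\A=H^\infty+(H^\infty)^*$ is weak$^*$-dense in $\M$ and
the trace preserving conditional expectation $\Phi$ onto
$D=H^\infty\cap(H^\infty)^*$ is multiplicative on $H^\infty$.
\end{definition}

Arveson also required maximality, but Exel \cite{EX} proved that it follows from
these conditions. The space $\A$ is dense in $L^p(\M,\tau)$ for $1\le p<\infty$.
Each $u\in\A$ has a unique expression $u=u_1+u_2^*+d$ with
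$u_1,u_2\in H^\infty\cap\ker\Phi$ and $d=\Phi(u)$, and its \emph{conjugate} is
$\tilde u=i(u_2^*-u_1)$. Conjugation commutes with taking adjoints. For $u=u^*$,
the operator $u+i\tilde u$ is the unique element of $H^\infty$ with real part $u$
and self-adjoint expectation. By \cite[Theorem 4]{RA}, the \emph{Hilbert
transform} $u\mapsto\tilde u$ extends to a continuous map from $L^1(\M,\tau)$
into $L^{1,\infty}(\M,\tau)$. In particular, $u_n\to u$ in $L^1$ implies
$\tilde u_n\to\tilde u$ in measure.

We need two ways of passing to $M_2(\M)$, which is given its normalized trace.
The first is standard.

\begin{lemma}
Let $u\in L^1(\M,\tau)$.
\begin{itemize}
\item[(1)] The algebra $M_2(H^\infty)$ is finite maximal subdiagonal. Relative
to it, the self-adjoint operator
$U=\left(\begin{smallmatrix}0&u\\u^*&0\end{smallmatrix}\right)$ satisfies
$\|U\|_1=\|u\|_1$, and $\tilde U$ is equidistributed with $\tilde u$.
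\item[(2)] The algebra
$$
\mathcal B=\left\{\begin{pmatrix}a&x\\0&b^*\end{pmatrix}:\ a,b\in H^\infty,\ x\in\M\right\}
$$
is finite maximal subdiagonal. If $u=u^*$, then relative to $\mathcal B$ the
operator $U=\left(\begin{smallmatrix}u&u\\u&u\end{smallmatrix}\right)$ has
expectation $\diag(\Phi(u),\Phi(u))$ and norm $\|U\|_1=\|u\|_1$, and $\tilde U$
is equidistributed with $u+i\tilde u$.
\end{itemize}
\end{lemma}

\begin{proof}
In (1) the expectation and the conjugation act entrywise, and the assertions
follow. In (2) the diagonal is $D\oplus D$, the expectation applies $\Phi$ to
the diagonal entries and discards the others, and Definition~1 is readily
checked. Put $f=u+i\tilde u$. If $u\in\A$, then
$\left(\begin{smallmatrix}f&2u\\0&f^*\end{smallmatrix}\right)$ lies in
$\mathcal B$, has real part $U$, and has self-adjoint expectation. Its imaginary
part is therefore
$$
\tilde U=\begin{pmatrix}\tilde u&-iu\\iu&-\tilde u\end{pmatrix}.
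$$
By continuity this formula holds for all self-adjoint $u\in L^1$. With the
unitary $V=2^{-1/2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$
we get
$$
VUV=\begin{pmatrix}2u&0\\0&0\end{pmatrix},\qquad
V\tilde UV=\begin{pmatrix}0&if^*\\-if&0\end{pmatrix},
$$
which proves (2).
\end{proof}

In the remaining lemmas, $\N$ is any von Neumann algebra with a faithful normal
finite trace $\tau$, not necessarily normalized. The determinant of $x\in\N$ is
$\Delta(x)=\exp\tau(\log|x|)\in[0,\infty)$. We use the following facts. The
first two can be found in \cite{FUK} and \cite[Section 4.3]{AV}.
\begin{itemize}
\item[(D1)] $\Delta(xy)=\Delta(x)\Delta(y)$ and $\Delta(x^*)=\Delta(x)$.
\item[(D2)] If the spectrum of $x$ avoids $(-\infty,0]$, then
$\log\Delta(x)=\Re\tau(\log x)$, where $\log$ is the principal branch. Along a
smooth path of such operators,
$\frac d{dt}\tau(\log x_t)=\tau(x_t^{-1}\dot x_t)$.
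\item[(D3)] On positive operators $\Delta$ is increasing and
$\Delta(x)\Delta(y)\le\Delta(\frac{x+y}2)^2$, because the logarithm is operator
monotone and operator concave.
\item[(D4)] (Jensen's inequality, Labuschagne \cite{LA}.) In a finite maximal
subdiagonal algebra, $\Delta(a)\ge\Delta(\Phi(a))$ for every $a\in H^\infty$.
\end{itemize}

The next lemma is a tracial form of a classical inequality for perturbation
determinants \cite[Chapter IV]{GK}.

\begin{lemma}
Let $A,C\in\N$ be self-adjoint, and let $P\in\N$ be positive and invertible with
$-P\le A\le P$. Then $\Delta(A+iC)\le\Delta(P+iC)$.
\end{lemma}

\begin{proof}
Multiplying on both sides by $P^{-1/2}$, we may assume that $P=I$. Then
$X=A+iC$ satisfies $X^*X+XX^*=2(A^2+C^2)\le2(I+C^2)$. By (D1) and (D3),
$$
\Delta(X)^4=\Delta(X^*X)\Delta(XX^*)\le\Delta(I+C^2)^2=\Delta(I+iC)^4 .\qedhere
$$
\end{proof}

\section{Best constants for the Hilbert transform}

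\begin{theorem}
For every $u\in L^1(\M,\tau)$,
\begin{equation}\label{main}
\|\tilde u\|_{1,\infty}\le\frac\pi2\,\|u\|_1 .
\end{equation}
If $u=u^*$, then also $\|u+i\tilde u\|_{1,\infty}\le\frac\pi2\|u\|_1$. The
constant $\pi/2$ is best possible in both inequalities. Equality holds in
\eqref{main} for a non-zero self-adjoint $u$ and a finite maximal subdiagonal
algebra of $M_2(L^\infty(\TT))$.
\end{theorem}

Three lemmas precede the proof. Call $X\in\N$ \emph{strictly accretive} if
$\Re X\ge\varepsilon I$ for some $\varepsilon>0$. Its spectrum then lies in the
open right half-plane, and we set
$$
\Arg X=\Im\tau(\log X).
$$
Clearly $\Arg X^*=-\Arg X$. We shall use repeatedly that inversion reverses the
sign of a semidefinite imaginary part, since
$\Im(X^{-1})=-X^{-1}(\Im X)(X^{-1})^*$.

\begin{lemma}
Let $P,B\in\N$ with $P\ge0$ and $B=B^*$, and put $E=\chi_{[1,\infty)}(|B|)$. If
$z=e^{i\theta}$ with $0<\theta<\pi/2$, then
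\begin{equation}\label{arg}
\Arg(zI+P+iB)+\Arg(zI+P-iB)\le\theta\,\big(2\tau(I)-\tau(E)\big).
\end{equation}
\end{lemma}

\begin{proof}
Define $c=\max\{|B|,I\}$ by functional calculus, and set $b=c^{-1}B$ and
$Q=c^{-1/2}Pc^{-1/2}$. Then $b$ is a self-adjoint contraction, $b^2E=E$, and
$Q\ge0$. For strictly accretive $Y$ put
$$
\gamma(Y)=\Arg(Y+ib)+\Arg(Y-ib).
$$
If $X$ is strictly accretive, then so is $c^{-r}Xc^{-r}$. By (D2), the
derivative of $\tau(\log(c^{-r}Xc^{-r}))$ with respect to $r$ is the real number
$-2\tau(\log c)$. Hence $\Arg(c^{-1/2}Xc^{-1/2})=\Arg X$, and the left side of
\eqref{arg} equals $\gamma(zc^{-1}+Q)$. We shall show that
\begin{equation}\label{chain}
\gamma(zc^{-1}+Q)\le\gamma(zI+Q)\le\gamma(zI).
\end{equation}

For strictly accretive $Y$, the operator
$$
W=(Y-ib)Y^{-1}(Y+ib)=Y+bY^{-1}b
$$
is invertible, and $(Y+ib)^{-1}+(Y-ib)^{-1}=2W^{-1}$. So along a smooth path
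$Y_t$ of strictly accretive operators, (D2) gives
\begin{equation}\label{der}
\frac d{dt}\gamma(Y_t)=2\Im\tau(\dot Y_tW_t^{-1}),\qquad W_t=Y_t+bY_t^{-1}b .
\end{equation}

First take $Y_t=zk_t+Q$, where $k_t=(1-t)c^{-1}+tI$ and $0\le t\le1$. We have
$$
\Im(\bar zY_t)=-(\sin\theta)Q\le0,\qquad
\Im(zY_t)=(\sin2\theta)k_t+(\sin\theta)Q\ge0 .
$$
The second inequality gives $\Im(\bar zY_t^{-1})\le0$. Therefore
$\Im(\bar zW_t)\le0$, and so $\Im(zW_t^{-1})\ge0$. As $\dot Y_t=z(I-c^{-1})$ and
$I-c^{-1}\ge0$, the derivative \eqref{der} is non-negative. This is the first
inequality in \eqref{chain}.

Next take $Y_t=zI+tQ$. This operator is normal and $|Y_t|\ge I$, so
$\Im(Y_t^{-1})=-(\sin\theta)|Y_t|^{-2}\ge-(\sin\theta)I$. Hence
$$
\Im W_t\ge(\sin\theta)(I-b^2)\ge0,
$$
and so $\Im(W_t^{-1})\le0$. As $\dot Y_t=Q\ge0$, the derivative \eqref{der} is
non-positive. This is the second inequality in \eqref{chain}.

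Finally, $\gamma(zI)=\tau(\arg(z^2I+b^2))$ by the spectral theorem. For real $r$
we have $\arg(z^2+r^2)\le2\theta$, while $\arg(z^2+1)=\theta$. Thus
$\gamma(zI)\le2\theta\,\tau(I-E)+\theta\,\tau(E)$.
\end{proof}

\begin{lemma}
Let $S=P+iB\in\N$, with $P$ positive and invertible and $B=B^*$, and put
$E=\chi_{[1,\infty)}(|B|)$. For $\Re z\ge0$ and $s\in\R$ let
\begin{align*}
F(z)&=\tau(\log(I+zS))+\tau(\log(I+zS^*)),\\
\rho(s)&=\log\Delta(I+isS)+\log\Delta(I-isS).
\end{align*}
Then:
\begin{itemize}
\item[(1)] $\Im F(e^{i\theta})\ge\theta\,\tau(E)$ for $0<\theta<\pi/2$;
\item[(2)] $\displaystyle F(z)=\frac2\pi\int_0^\infty\frac{z\,\rho(s)}{z^2+s^2}\,ds$
for $\Re z>0$, and
$\displaystyle\tau(P)=\frac1\pi\int_0^\infty\frac{\rho(s)}{s^2}\,ds$;
\item[(3)] $\displaystyle\pi\,\tau(P)=2\int_0^{\pi/2}\Im F(e^{i\theta})\sin\theta\,d\theta
+\int_0^1\rho(s)(1+s^{-2})\,ds$.
\end{itemize}
\end{lemma}

\begin{proof}
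If $\Re\zeta>0$, $\Re z\ge0$ and $z\ne0$, then
$\arg z+\arg(z^{-1}+\zeta)\in(-\pi,\pi)$. So $F$ is analytic in a neighbourhood
of the closed right half-plane, and there, for $z\ne0$,
\begin{equation}\label{split}
F(z)=2\tau(I)\log z+\tau(\log(z^{-1}I+S))+\tau(\log(z^{-1}I+S^*)).
\end{equation}
In particular $F(z)=O(\log|z|)$ at infinity. Moreover
$F(\bar z)=\overline{F(z)}$, $F(0)=0$ and $F'(0)=2\tau(P)$. By (D1) and (D2),
$\Re F(is)=\rho(s)$. The function $\rho$ is even, and is $O(s^2)$ at the origin.

For $z=e^{i\theta}$, formula \eqref{split} gives
$$
\Im F(z)=2\theta\,\tau(I)-\Arg(zI+S^*)-\Arg(zI+S),
$$
so (1) follows from Lemma~3.

For $z>0$, the first formula in (2) is the Poisson representation of $\Re F$,
which is valid because of the logarithmic growth. It extends to $\Re z>0$ by
analyticity. Dividing by $z$ and letting $z\downarrow0$ gives the second formula.

Assertion (3) is Carleman's formula. Integrate $F(z)(1-z^{-2})$ around the
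boundary of $\{\delta<|z|<1,\ 0<\arg z<\pi/2\}$ and take imaginary parts. The
real segment contributes nothing. On the unit circle
$(1-z^{-2})\,dz=-2\sin\theta\,d\theta$. The imaginary segment contributes
$-\int_\delta^1\rho(s)(1+s^{-2})\,ds$. The contribution of the small arc tends
to $\frac\pi2F'(0)=\pi\tau(P)$ as $\delta\to0$. The sum of these terms is zero.
\end{proof}

The next lemma contains the estimates needed for all four theorems.

\begin{lemma}
Let $T=A+iB\in\N$ with $A,B$ self-adjoint, and put $E=\chi_{[1,\infty)}(|B|)$.
Suppose that $h\in\N$ is positive and that
\begin{equation}\label{hyp}
\Delta(I+isT)\ge\Delta(I+ish)\qquad\text{for all }s\in\R .
\end{equation}
Then:
\begin{itemize}
\item[(1)] $\tau(E)\le\frac\pi2\|A\|_1$;
\item[(2)] $\tau(h)\le\|A\|_1$;
\item[(3)] for $0<\theta<\pi/2$,
$$
\theta\,\tau(E)\le2\tau\big(\arg(I+e^{i\theta}h)\big)
+\frac{2(\|A\|_1-\tau(h))}{\sin2\theta};
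$$
\item[(4)] for every measurable function $w:(0,\infty)\to[0,1]$,
$$
-\frac1\pi\int_0^\infty w(t)\,\tau\big(\log|I-t^{-2}B^2|\big)\,dt\le\|A\|_1 .
$$
\end{itemize}
\end{lemma}

\begin{proof}
Put $P=|A|+\varepsilon I$, and let $S$, $F$ and $\rho$ be as in Lemma~4. Since
$\varepsilon>0$ is arbitrary, it suffices to prove the assertions with $\tau(P)$
in place of $\|A\|_1$. For real $s\ne0$ we have $I+isT=is(A+iC)$ and
$I+isS=is(P+iC)$, where $C=B-s^{-1}I$. Lemma~2, applied once to $A$ and once to
$0$, gives
$$
\Delta(I+isS)\ge\Delta(I+isT),\qquad \Delta(I+isS)\ge\Delta(I-sB).
$$
Using these for $s$ and $-s$, together with \eqref{hyp}, we obtain
\begin{equation}\label{rho}
\begin{aligned}
\rho(s)&\ge\rho_0(s):=\tau(\log(I+s^2h^2))\ge0,\\
\rho(s)&\ge\sigma(s):=\tau(\log|I-s^2B^2|).
\end{aligned}
\end{equation}

Since $\rho\ge0$, parts (3) and (1) of Lemma~4 yield
$$
\pi\,\tau(P)\ge2\tau(E)\int_0^{\pi/2}\theta\sin\theta\,d\theta=2\tau(E).
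$$
This proves (1).

The formulas of Lemma~4(2) also hold with $F_0(z)=2\tau(\log(I+zh))$, $\rho_0$
and $h$ in place of $F$, $\rho$ and $P$, since they hold for non-negative
scalars $h$. Hence
$$
\tau(P)-\tau(h)=\frac1\pi\int_0^\infty\frac{\rho(s)-\rho_0(s)}{s^2}\,ds\ge0,
$$
which is (2). For $z=e^{i\theta}$ we have
$|z^2+s^2|=|1+s^2\bar z^2|\ge s^2\sin2\theta$. Therefore
$$
|F(z)-F_0(z)|\le\frac2\pi\int_0^\infty\frac{\rho(s)-\rho_0(s)}{s^2\sin2\theta}\,ds
=\frac{2(\tau(P)-\tau(h))}{\sin2\theta},
$$
and (3) follows from Lemma~4(1).

For real $r$, the function $s^{-2}\log|1-s^2r^2|$ has integral zero over
$(0,\infty)$, and its $L^1$-norm is a constant multiple of $|r|$. By Fubini's
theorem, $\int_0^\infty\sigma(s)s^{-2}\,ds=0$, with absolute convergence. By
\eqref{rho}, $-w(1/s)\sigma(s)\le\max\{0,-\sigma(s)\}\le\rho(s)-\sigma(s)$.
Integrating against $ds/(\pi s^2)$, using Lemma~4(2) and substituting $t=1/s$,
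we get (4).
\end{proof}

\noindent
{\bf Proof of Theorem~1.}
Let $u=u^*\in\A$ and $T=u+i\tilde u$. Then $T\in H^\infty$, and
$\Phi(T)=\Phi(u)$ is self-adjoint. By (D4),
\begin{equation}\label{jensen}
\Delta(I+isT)\ge\Delta(I+is\Phi(u))=\Delta(I+is|\Phi(u)|)\qquad(s\in\R).
\end{equation}
So \eqref{hyp} holds with $h=|\Phi(u)|$, and Lemma~5(1) gives
$\lambda_1(\tilde u)\le\frac\pi2\|u\|_1$. By homogeneity, density and
\eqref{lsc}, inequality \eqref{main} holds for all self-adjoint $u\in L^1$.
Applying this to the two operators $U$ of Lemma~1, we obtain \eqref{main} for
arbitrary $u$, and the bound for $u+i\tilde u$ when $u=u^*$.

For sharpness, take the classical algebra $H^\infty(\TT)$ and $u=\cos\theta$.
Then $|u+i\tilde u|=1$ and $\|u\|_1=2/\pi$, so the second inequality is an
equality. Lemma~1(2) transfers this equality to \eqref{main}. Explicitly,
$$
U=\cos\theta\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad
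\tilde U=\begin{pmatrix}\sin\theta&-i\cos\theta\\i\cos\theta&-\sin\theta\end{pmatrix},
$$
and here $\|U\|_1=2/\pi$ and $\tilde U^2=I$.\qed

\medskip
For positive operators we obtain the sharp form of \cite[Theorem 3]{RA}. For
scalar functions, the estimate is the classical one given by harmonic measure in
a half-disc.

\begin{theorem}
Let $u\in L^1(\M,\tau)$ be positive, and let $x$ be either $\tilde u$ or
$u+i\tilde u$. Then for every $s>0$,
$$
\lambda_s(x)\le\frac4\pi\,\tau\Big(\arctan\frac{\Phi(u)}s\Big)
\le\frac4\pi\,\frac{\|u\|_1}s .
$$
The constant $4/\pi$ is best possible for both choices of $x$.
\end{theorem}

\begin{proof}
We may take $s=1$. The operator $U$ of Lemma~1(2) is positive when $u$ is, so it
suffices to treat $x=\tilde u$. Choose self-adjoint $u_n\in\A$ with $u_n\to u$
in $L^1$, and put $h_n=|\Phi(u_n)|$. By \eqref{jensen} and Lemma~5(3),
$$
\theta\,\lambda_1(\tilde u_n)\le2\tau\big(\arg(I+e^{i\theta}h_n)\big)
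+\frac{2(\|u_n\|_1-\tau(h_n))}{\sin2\theta}.
$$
Since $u\ge0$, we have $\|u_n\|_1-\tau(h_n)\to\|u\|_1-\|\Phi(u)\|_1=0$. The
singular value functions of $h_n$ converge almost everywhere to that of
$\Phi(u)$ \cite[Lemma 3.4]{FK}, and $r\mapsto\arg(1+e^{i\theta}r)$ is bounded and
continuous on $[0,\infty)$. Thus, by \eqref{lsc},
$$
\theta\,\lambda_1(\tilde u)\le2\tau\big(\arg(I+e^{i\theta}\Phi(u))\big).
$$
Letting $\theta\to\pi/2$ gives the first inequality. The second follows from
$\arctan r\le r$.

For sharpness, let $0<a<1$ and let $f$ map the unit disc conformally onto
$\{|\zeta|<1,\ \Re\zeta>0\}$ with $f(0)=a$. Then $u=\Re f\ge0$ and $\|u\|_1=a$.
The harmonic measure of the circular part of the boundary is
$\frac4\pi\Re\arctan\zeta$, so $|f|=1$ on a subset of $\TT$ of measure
$\frac4\pi\arctan a$. Hence
$\|f\|_{1,\infty}/\|u\|_1\ge4\arctan a/(\pi a)$, which tends to $4/\pi$ as
$a\to0$. Lemma~1(2) gives the same lower bound for the conjugate.
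\end{proof}

We turn to the estimate from $L^1$ into $L^p$ of \cite[Corollary 1]{RA}. Here
the best constant is the one found by Davis \cite{DA2} for real functions.

\begin{theorem}
Let $0<p<1$. For every $u\in L^1(\M,\tau)$,
$$
\|\tilde u\|_p\le\Big(\frac2\pi\int_0^{\pi/2}\frac{d\theta}{\sin^p\theta}\Big)^{1/p}\|u\|_1 ,
$$
and the constant is best possible.
\end{theorem}

\begin{proof}
By Lemma~1(1) and continuity, we may assume that $u=u^*\in\A$ and
$\|u\|_1\le1$. Fix $r>0$ and put $k=\sqrt{1+r^2}$. We use \eqref{jensen} and
Lemma~5(4) with
$$
w(t)=\frac{t\sqrt{t^2-1}}{t^2+r^2}\quad(t>1),\qquad w(t)=0\quad(t\le1).
$$
This gives $\tau(\psi(\tilde u))\le1$, where
$\psi(y)=-\frac1\pi\int_1^\infty w(t)\log|1-y^2t^{-2}|\,dt$. Let
$q=\sqrt{1-y^2}$, which lies in $[0,1]$ or is purely imaginary. Substituting
$x=\sqrt{t^2-1}$, we find
\begin{align*}
\psi(y)&=-\frac1\pi\int_0^\infty\Big(1-\frac{k^2}{x^2+k^2}\Big)
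\log\Big|\frac{x^2+q^2}{x^2+1}\Big|\,dx\\
&=1-\Re q+k\log\frac{|k+q|}{k+1}
\ \ge\ 1+\frac k2\log\frac{r^2+y^2}{(k+1)^2}.
\end{align*}
The last step is an equality if $|y|\ge1$. If $|y|<1$, then $r^2+y^2=k^2-q^2$,
and it reduces to $\operatorname{artanh}(q/k)\ge q/k$. Since $\tau(I)=1$, we
conclude that
$$
\tau\big(\log(r^2I+\tilde u^2)\big)\le2\log(k+1)
=\frac2\pi\int_0^{\pi/2}\log(r^2+\sin^{-2}\theta)\,d\theta .
$$
Subtract $\log r^2$ from both sides and integrate against $r^{p-1}dr$. The
integral $\int_0^\infty\log(1+y^2/r^2)\,r^{p-1}dr$ is a positive constant times
$|y|^p$, so the inequality follows.

For sharpness, take $u=\Re\big(2az/(1-a^2z^2)\big)$ on $\TT$, with $0<a<1$. This
is half the difference of two Poisson kernels, so $\|u\|_1\le1$. As $a\to1$, we
have $\tilde u\to1/\sin\theta$ almost everywhere, and Fatou's lemma applies.
\end{proof}

For $0\le t\le1$ and $u\in L^1(\M,\tau)$ set
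$$
\mathcal R_tu=\tfrac12(u+i\tilde u)+(t-\tfrac12)\Phi(u).
$$
Thus $\mathcal R_1$ is the \emph{Riesz projection}, and $\mathcal R_0$ is its
version without the diagonal. For scalar functions on $\TT$ we recall the
following estimate for $\mathcal R_1$ from work of Os\c ekowski, and we claim no
novelty in that case.

\begin{theorem}
Let $1\le p\le2$ and $0\le t\le1$. For every $u\in L^p(\M,\tau)$,
$$
\|\mathcal R_tu\|_{p,\infty}\le\|u\|_p .
$$
In particular, $\|u+i\tilde u\|_{p,\infty}\le2\|u\|_p$. Both constants are best
possible. For each $p>2$, the inequality fails for $\mathcal R_1$ on $2\times2$
matrices.
\end{theorem}

\begin{proof}
It is enough to prove that $\lambda_1(\mathcal R_tu)^{1/p}\le\|u\|_p$ for
$u=u_1+u_2^*+d\in\A$. Put $y=\mathcal R_tu=u_1+td$ and $v=u_2+(1-t)d^*$. Then
$y,v\in H^\infty$, $u=y+v^*$, and $\Phi(yv)=t(1-t)dd^*\ge0$. Let
$E=\chi_{[1,\infty)}(|y^*|)$ and $E^\perp=I-E$. Define $b=y^*g(yy^*)$, where
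$g(r)=r^{-1}$ for $r\ge1$ and $g(r)=0$ for $r<1$. Then $yb=E$ and
$b^*b=g(yy^*)\le E$. Consider the row $Y$, the column $Z$ and the block matrix
$T$ given by
$$
Y=\begin{pmatrix}y&E^\perp\end{pmatrix},\qquad
Z=\begin{pmatrix}v+b\\E^\perp\end{pmatrix},\qquad
T=\begin{pmatrix}0&Y\\Z&0\end{pmatrix}\in M_3(\M).
$$
Note that $YZ=I+yv\in H^\infty$.

Give $M_3(\M)$ the trace $\operatorname{Tr}\otimes\tau$. By (D2), block
triangular matrices with identity diagonal have determinant one. Taking a Schur
complement and using (D4), we get for real $s$
$$
\Delta(I+isT)=\Delta(I+s^2YZ)\ge\Delta\big((1+s^2)I+s^2\Phi(yv)\big)\ge1+s^2 .
$$
This is \eqref{hyp} with $h=\diag(I,I,0)$, which has trace $2$. By Lemma~5(2),
$$
2\le\|\Re T\|_1=\tau(R^{1/2}),
$$
where
$$
R=(Y+Z^*)(Y+Z^*)^*=(u+b^*)(u+b^*)^*+4E^\perp .
$$
Now use H\"older's inequality in $(\M,\tau)$, and then the subadditivity of
$x\mapsto\tau(|x|^{p/2})$ for $p/2\le1$ \cite[Theorem 4.9]{FK}:
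$$
2^p\le\tau(R^{p/2})\le\|u+b^*\|_p^p+2^p\tau(E^\perp).
$$
It follows that
$$
2\tau(E)^{1/p}\le\|u+b^*\|_p\le\|u\|_p+\tau(E)^{1/p}.
$$
Since $\lambda_1(y)\le\tau(E)$, the inequality is proved. Equality holds for
$u=e^{i\theta}$ on $\TT$.

Finally, let $p>2$, and let $H^\infty$ consist of the upper triangular
$2\times2$ matrices. The normalization of the trace is immaterial, so we use the
ordinary one. Take
$$
u=\begin{pmatrix}\varepsilon&1\\-\varepsilon^2&\varepsilon\end{pmatrix},\qquad
y=\mathcal R_1u=\begin{pmatrix}\varepsilon&1\\0&\varepsilon\end{pmatrix}.
$$
From the determinants and Hilbert--Schmidt norms, the singular values satisfy
\begin{gather*}
s_1(y)^2=1+2\varepsilon^2-\varepsilon^4+O(\varepsilon^6),\\
s_1(u)^2=1+2\varepsilon^2-3\varepsilon^4+O(\varepsilon^6),\qquad
s_2(u)=O(\varepsilon^2).
\end{gather*}
Hence
$\|y\|_{p,\infty}^p-\|u\|_p^p\ge s_1(y)^p-\|u\|_p^p=p\varepsilon^4+o(\varepsilon^4)$,
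which is positive for small $\varepsilon$.
\end{proof}

The constant $\pi/2$ is also the best one in the two standard examples.

\begin{corollary}
\begin{itemize}
\item[(1)] Let $x=(x_{jk})$ be a trace class operator on $\ell^2$, let
$\mathcal Tx$ be its upper triangular part, and let
$\tilde x=(-i\operatorname{sgn}(k-j)\,x_{jk})$. Then for every $m\ge1$,
$$
s_m(\mathcal Tx)\le\frac{\|x\|_1}m,\qquad
s_m(\tilde x)\le\frac\pi2\,\frac{\|x\|_1}m .
$$
Neither constant can be lowered uniformly in $m$.
\item[(2)] The best weak type $(1,1)$ constant for conjugation of
$M_n$-valued functions on $\TT$, uniformly in $n$, is $\pi/2$.
\end{itemize}
\end{corollary}

\begin{proof}
The upper bounds follow from Theorems~1 and~4, applied to the upper triangular
matrices and to $H^\infty(\TT;M_n)$. In (1) one passes from finite to infinite
matrices by the continuity of both maps in the Hilbert--Schmidt norm. A diagonal
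matrix of rank one shows that the first constant is sharp.

Let $N$ be the upper triangular nilpotent shift in $M_n$, and put $u=\Re N$.
Then $u+i\tilde u=N$, and the eigenvalues of $u$ are $\cos(j\pi/(n+1))$,
$1\le j\le n$. After the last $n$ basis vectors are listed in reverse order, the
algebra $\mathcal B$ of Lemma~1(2) becomes the algebra of upper triangular
matrices in $M_{2n}$. The operator $\tilde U$ of that lemma has $2(n-1)$ singular
values equal to $1$, while the trace norm of $U$ is
$2\sum_j|\cos(j\pi/(n+1))|\sim4n/\pi$. The ratio tends to $\pi/2$. For (2), the
function $z\mapsto(z^{k-j}U_{jk})$ and its conjugate are pointwise unitarily
equivalent to $U$ and $\tilde U$.
\end{proof}

\begin{remarks}
(1) Davis's constant is already exceeded by $4\times4$ matrices. Let $N$ be the
shift in $M_4$ and $u=\Re\big(i(N-N^3)\big)$. Then $u$ has eigenvalues
$1,0,0,-1$ and $|\tilde u|=2^{-1/2}I$, so
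$\|\tilde u\|_{1,\infty}=\sqrt2\,\|u\|_1$.

(2) The inequalities of Theorems~1, 2 and~4 are unchanged when $\tau$ is
multiplied by a constant. They therefore extend to subdiagonal algebras with a
trace that is only semifinite on $D$. One applies them to $eH^\infty e$, for
projections $e\in D$ of finite trace increasing to $I$, and uses \eqref{lsc}.
\end{remarks}

We close with a question that our method leaves open. For real functions,
Janakiraman \cite{JA} found the best weak type $(p,p)$ constant of the Hilbert
transform for $1\le p\le2$. In the present setting this constant is $\pi/2$ at
$p=1$ and $1$ at $p=2$.

\smallskip
\noindent
{\bf Problem:}\ For $1<p<2$, what is the least $C_p$ such that
$\|\tilde u\|_{p,\infty}\le C_p\|u\|_p$ in every finite maximal subdiagonal
algebra?

\end{document}
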